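\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fI}{f^{\rm I}}
\newcommand{\fII}{f^{\rm II}}

\begin{document}
\title[Stratified Couette flow between non-slip walls]{Transition threshold below one for the 3-D stratified Couette flow in a finite channel}
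\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stably stratified Couette flow for the 3-D Boussinesq system in $\T\times[-1,1]\times\T$ with non-slip walls. Fix any Prandtl number and a sufficiently large Richardson number, both independent of the viscosity $\nu$. We prove that perturbations of velocity and temperature satisfying
\[
\|(u_{in},\theta_{in})\|_{H^4}\le c_0\nu^{7/8}
\]
give global solutions which return to the Couette flow, with no lift-up amplification. The admissible sizes known for this channel without stratification are $\nu$ for the velocity and $\nu^2$ for the temperature. In domains without boundary, exponents below one come from the dispersion of internal gravity waves, which the walls destroy. Here the gain comes from the boundary layer, which damps the trapped waves: the $x$-dependent part of the solution decays like $\e^{-c\nu^{1/2}t}$.
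\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the transition threshold of a stratified shear flow between two rigid walls at Reynolds number $\nu^{-1}\gg1$. On $\Omega=\T\times[-1,1]\times\T$, with $\T=\R/2\pi\mathbb Z$, consider the Boussinesq system
\begin{equation}\label{bous}
\begin{cases}
\partial_tv-\nu\Delta v+v\cdot\nabla v+\nabla p=\Theta{\bf e}_2,\qquad \nabla\cdot v=0,\\
\partial_t\Theta-\mu\Delta\Theta+v\cdot\nabla\Theta=0 .
\end{cases}
\end{equation}
Here $v$, $p$ and $\Theta$ are the velocity, pressure and temperature, and ${\rm Pr}=\nu/\mu$ is the Prandtl number. For $b>0$, the stably stratified Couette flow
\begin{equation}\label{couette}
v_s=(y,0,0),\qquad \Theta_s=1+b^2y,\qquad p_s=y+b^2y^2/2
\end{equation}
is a steady solution with Richardson number $b^2$. Writing $v=v_s+u$, $\Theta=\Theta_s+b\theta$, $p=p_s+P$, and keeping the wall values of $v$ and $\Theta$ fixed, we obtain
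\begin{equation}\label{pert}
\begin{cases}
\partial_tu-\nu\Delta u+y\partial_xu+u^2{\bf e}_1+\nabla P-b\theta{\bf e}_2=-u\cdot\nabla u,\qquad\nabla\cdot u=0,\\
\partial_t\theta-\mu\Delta\theta+y\partial_x\theta+bu^2=-u\cdot\nabla\theta,\\
(u,\theta)|_{y=\pm1}=0,\qquad (u,\theta)|_{t=0}=(u_{in},\theta_{in}).
\end{cases}
\end{equation}

The transition threshold problem \cite{Tre,BGM1} asks for the smallest exponent $\beta$ such that perturbations of size $\ll\nu^\beta$ do not lead away from the laminar flow. For the 3-D Couette flow of a homogeneous fluid, $\beta\le1$ was proved on $\T\times\R\times\T$ by Bedrossian, Germain and Masmoudi \cite{BGM2} in Gevrey classes and by Wei and Zhang \cite{WZ} in $H^2$. Chen, Wei and Zhang \cite{CWZ} proved it in the non-slip channel. At this size the lift-up effect already produces streaks of order one. For the Boussinesq system at constant background temperature, Cui, Wang and Wang \cite{CWW} obtained the sizes $\nu$ for the velocity and $\nu^2$ for the temperature. Li, Lin and Wang \cite{LLW} proved the same in the non-slip channel.

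Stable stratification suppresses the lift-up effect \cite{CD}, but this alone does not lower the exponent. Coti Zelati, Del Zotto and Widmayer \cite{CDW} used the dispersion of internal gravity waves on $\T\times\R\times\T$ to prove $\beta\le\frac{11}{12}$ for $b>\frac12$, and $\beta\le\frac89$ for $b\gtrsim\nu^{-1/2}$. On $\T\times\R^2$, where dispersion is stronger, Chen and Zhang \cite{CZ} reached $\frac23$ up to logarithms. See Yao \cite{Yao} for another orientation of the stratification.

As pointed out in \cite{LLW}, the stratified results of \cite{CD,CDW} leave out physical boundaries. Walls change the problem in three ways. The $x$-independent waves have discrete spectrum and do not disperse. For $b>\frac12$ the inviscid problem also has $x$-dependent neutral modes, which have no critical layer and are not mixed by the shear \cite{CN}. Finally, viscosity can destabilize a stratified shear flow which satisfies the Miles--Howard condition \cite{ML,VD}. So it is not clear whether any improvement over $\beta=1$ survives in a channel. We show that it does, and that the non-slip condition is the reason.

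Write $U=(u,\theta)$, $\Lambda=1-\partial_x^2-\partial_z^2$, and
\[
\bar f=\frac1{2\pi}\int_\T f\,dx,\qquad f_{\neq}=f-\bar f .
\]

\begin{theorem}\label{main}
For every ${\rm Pr}\in(0,\infty)$ there is $b_0=b_0({\rm Pr})$ with the following property. For each $b\ge b_0$ there are $\nu_0,c_0,c,C>0$, depending only on $b$ and ${\rm Pr}$, such that if $0<\nu\le\nu_0$, $U_{in}\in H^4\cap H^1_0$, $\nabla\cdot u_{in}=0$ and
\[
\varepsilon:=\|U_{in}\|_{H^4}\le c_0\nu^{7/8},
\]
then the strong solution of \eqref{pert} is global and satisfies, for all $t\ge0$:

{\rm(i)} uniform bounds and decay of the zero mode
\begin{gather}
\|\Lambda U(t)\|_{L^2}+\|u^2(t)\|_{L^\infty}+\nu^{1/4}\|U(t)\|_{L^\infty}\le C\varepsilon,\label{m1}\\
\|\bar U(t)\|_{L^2}\le C\e^{-c\nu t}\varepsilon;\label{m2}
\end{gather}

{\rm(ii)} fast decay of the non-zero modes
\begin{equation}\label{m3}
\|\Lambda U_{\neq}(t)\|_{L^2}+\|u^2_{\neq}(t)\|_{L^\infty}\le C\e^{-c\nu^{1/2}t}\varepsilon .
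\end{equation}
\end{theorem}

\begin{remark}
To our knowledge, this is the first threshold exponent below one for a 3-D Couette flow in a periodic channel with non-slip walls. The exponent $\frac78$ is also smaller than both exponents of \cite{CDW}, and the data need not have zero average in $(x,z)$. On the other hand, \cite{CDW} covers all $b>\frac12$ and controls derivatives in $y$ in the moving frame.
\end{remark}

\begin{remark}
The mechanism is absent for stress-free walls. In that case, with $\mu=\nu$, the linearized system has $x$-independent waves with $u^2,\theta\propto\e^{\ii z}\cos(\pi y/2)$ which decay only at the rate $(1+\pi^2/4)\nu$. For non-slip walls, Proposition \ref{prop-roll} shows that all rolls are damped faster than by bulk viscosity.
\end{remark}

\begin{remark}
We do not claim that $\frac78$ is sharp, and the range $\frac12<b<b_0$ is not covered. The size of $b$ is used essentially only to absorb commutators in Proposition \ref{prop-MH}.
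\end{remark}

\section{Sketch and key ideas of the proof}

\subsection{Notation and reformulation}
Throughout, $b\ge1$. The letter $C_0$ denotes constants depending only on ${\rm Pr}$. The constants in $C$ and $\lesssim$ may also depend on $b$. We put $\gamma=c_1\nu^{1/2}$, where $c_1\in(0,1]$ is chosen after $b$, and $\nu_0$ is chosen last. No constant depends on $c_1$, on $\nu$, or on the frequencies.

Let $N=-u\cdot\nabla U=(N^1,\dots,N^4)$, and let $U_n,N_n$ be the Fourier coefficients in $(x,z)$, with $n=(k,l)\in\mathbb Z^2$. For a fixed mode we write
\[
\eta=|n|,\quad \nabla=(\partial_y,\eta),\quad\Delta=\partial_y^2-\eta^2,\quad D=\partial_t+\ii ky,\quad
|\nabla^2\psi|=|\psi''|+\eta|\psi'|+\eta^2|\psi| .
\]
The norm and inner product of $L^2(-1,1)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$. In $L^pL^q$ the first exponent refers to time.

For $n\ne0$ set
\[
\psi=\frac{u_n^2}\eta,\qquad\omega=\frac{\ii lu^1_n-\ii ku^3_n}\eta,\qquad q=\omega-\frac{\ii l}{b\eta}\theta_n,\qquad W=(\psi,\theta_n),
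\]
and drop the index on $\theta_n$. Incompressibility gives $|u_n|^2=|\nabla\psi|^2+|\omega|^2$ and $W\in H^2_0\times H^1_0$. With
\[
E(W)^2=\|\nabla\psi\|^2+\|\theta\|^2,\qquad E_1(W)^2=\|\Delta\psi\|^2+\|\nabla\theta\|^2,
\]
we have $\|U_n\|\simeq E(W)+\|q\|$ and $\|\nabla U_n\|\simeq E_1(W)+\|\nabla q\|$. Let $\varpi=\eta+(1-|y|)^{-1}$. By Hardy's inequality,
\begin{equation}\label{hardy}
\|\varpi\chi\|\le C_0\|\nabla\chi\|\qquad(\chi\in H^1_0).
\end{equation}
Eliminating the pressure from \eqref{pert} gives the wave system
\begin{equation}\label{wave}
\begin{cases}
-(D-\nu\Delta)\Delta\psi-b\eta\theta=F:=\varpi f_0+\partial_yf_1,\\
(D-\mu\Delta)\theta+b\eta\psi=f_2,
\end{cases}
\end{equation}
with $f=(f_0,f_1,f_2)=\big(\eta N^2_n/\varpi,\ (\ii kN^1_n+\ii lN^3_n)/\eta,\ N^4_n\big)$, so that $|f|\le|N_n|$. The linearized potential vorticity $q$ solves
\begin{equation}\label{pv}
(D-\nu\Delta)q=\frac{\ii lN^1_n-\ii kN_n^3}{\eta}-\frac{\ii l}{b\eta}\big(N^4_n+(\mu-\nu)\Delta\theta\big),\qquad q|_{y=\pm1}=0 .
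\end{equation}
We also put $f^W=(\eta^2\psi/\varpi,-\psi',\theta)$. This triple represents the right-hand side $(-\Delta\psi,\theta)$ in \eqref{wave}, and $|f^W|\le|\nabla\psi|+|\theta|$. Multiplying $W$ by $\e^{\gamma t}$ thus adds $\gamma f^W$ to the forcing.

\subsection{Stability mechanisms and key ideas}
The lift-up term is absent from \eqref{pv}. This cancellation is classical (Ertel's theorem); for related unknowns see \cite{CD,CZ,Yao}. The difficulty lies in \eqref{wave}.

The shear term has no sign in the energy identity for \eqref{wave}. In the inviscid eigenvalue problem, Howard \cite{How} removed it by dividing the unknown by the square root of the Doppler-shifted frequency, which gives the criterion of Miles \cite{Mil}. We turn this substitution into a causal operator $g(D)\approx D^{-1/2}$, regularized at the frequency $(\nu\eta^2)^{1/3}$. It is a convolution in time along the Couette trajectories. It therefore preserves all the boundary conditions, unlike the spatial multipliers used in \cite{CD,CDW}, and it yields bounds pointwise in time. The commutators are absorbed because, for large $b$, a slow wave must oscillate rapidly in $y$.

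The second idea concerns the walls. Damping of fast waves by viscous boundary layers is known in other settings, for instance for acoustic waves \cite{DGLM}. We need it uniformly in all frequencies, also where a critical layer meets a wall, and we obtain it without constructing any layer. Relative to $E_1(W)$, the inviscid Taylor--Goldstein operator applied to $\psi$ is $O(1)$ in $L^2$ and $O(\nu)$ in $H^{-2}$. Hence it is $O(\nu^{1/2})$ in $H^{-1}$. The non-slip condition says exactly that the Rellich multiplier $\psi'$ lies in $H^1_0$, and testing with it gives, roughly, $E(W)^2\lesssim\nu^{1/2}E_1(W)^2$.

As a result, a forcing in $L^2L^2$ costs $\nu^{-3/8}\eta^{-1/2}$ when $k\neq0$. The nonlinearity costs $\nu^{-1/2}\eta^{1/2}$, and the product is $\nu^{-7/8}$. The streak and the mean flow decay slowly, but they are handled by the transport structure.

\subsection{Energy functionals}
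Put $U_n^\gamma=\e^{\gamma t}U_n$ if $k\ne0$ and $U_n^\gamma=U_n$ if $k=0$, and similarly for $N_n$. On a time interval $[0,T]$ define
\begin{align*}
A_n&=\|U_n^\gamma\|_{L^\infty L^2}+(\nu^{1/4}+\nu^{1/2}\eta)\|U_n^\gamma\|_{L^2L^2}+\nu^{1/2}|k|^{-1/2}\|\partial_yU^\gamma_n\|_{L^2L^2}&&(k\ne0),\\
A_n&=\|U_n\|_{L^\infty L^2}+\nu^{1/2}\|\nabla U_n\|_{L^2L^2}&&(k=0),\\
B_n&=\nu^{3/8}\big(\|u^2_n\|_{L^2L^\infty}+\|u_n^3\|_{L^2L^2}\big)&&(k=0,\ l\ne0),
\end{align*}
and $B_n=0$ for all other $n$. The total energy is
\[
\cE(T)^2=\sum_n\la n\ra^4(A_n^2+B_n^2),\qquad\la n\ra=(1+|n|^2)^{1/2}.
\]

\section{Resolvent estimates for the wave system}\label{sec3}

In this section $1\le\eta\le\nu^{-1/2}$, and $k$ is any real number with $|k|\le\eta$. For $\sigma\in\R$ let $s=\ii(\sigma+ky)$, and let $W\in H_0^2\times H^1_0$ solve
\begin{equation}\label{res}
-(s-\nu\Delta)\Delta\psi-b\eta\theta=F=\varpi f_0+\partial_yf_1,\qquad(s-\mu\Delta)\theta+b\eta\psi=f_2,
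\end{equation}
with $f\in L^2$. Set
\[
\delta=(\nu\eta^2)^{1/3},\qquad d=\delta/\eta,\qquad\rho=|s+\delta|=(|s|^2+\delta^2)^{1/2},\qquad\kappa=\eta/\rho .
\]
We use repeatedly that
\begin{equation}\label{scales}
\nu^{1/3}\le\delta\le1,\qquad\nu^{1/2}\le d\le\nu^{1/3},\qquad\nu=\delta d^2,\qquad\eta,\kappa\le d^{-1}.
\end{equation}
The weights $w=\rho^a$, $s\rho^{a-1}$ and $\bar s\rho^{a-1}$ satisfy $|\partial_y^jw|\le C_0\kappa^j\rho^a$ for $j\le2$. For any such weight, \eqref{hardy} gives
\begin{equation}\label{force}
|\la F,w\chi\ra|\le C_0\|\rho^af\|\,(\|\nabla\chi\|+\|\kappa\chi\|)\qquad(\chi\in H^1_0).
\end{equation}
Write $\|\chi\|_\rho=\|\rho^{-1/2}\chi\|$ and
\begin{align*}
\cD&=\|\nabla^2\psi\|_\rho+\|\nabla\theta\|_\rho,&\cQ&=\|\kappa\nabla\psi\|_\rho+\|\kappa^2\psi\|_\rho+\|\kappa\theta\|_\rho,\\
\cL&=\|\nabla\psi\|_\rho+\|\kappa\psi\|_\rho+\|\theta\|_\rho,&\cF&=\nu^{-1/2}\|f\|_\rho+d^{-1}\|\rho^{-1}f\|_\rho .
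\end{align*}
Finally let $\cM=\cD+\cQ+\cF$. Note that $\eta\cL\le C_0\cM$.

\subsection{The Miles--Howard identity with non-slip boundary condition}

\begin{lemma}\label{lem-Q}
It holds that $\cQ\le C_0b^{-1/4}\cM$.
\end{lemma}

\begin{proof}
Let $\xi=\rho^{-1/2}\kappa\theta\in H^1_0$. Then $\|\xi\|+d\|\nabla\xi\|\le C_0\cM$. Lemma \ref{lem-approx} with $\tau=b^{-1/2}d$ gives $\xi_\tau\in H^2_0$ with
\[
b^{1/2}\|\xi-\xi_\tau\|+\|\xi_\tau\|+d\|\nabla\xi_\tau\|+b^{-1/2}d^2\|\nabla^2\xi_\tau\|\le C_0\cM .
\]
Test the first equation of \eqref{res} with $\rho^{-3/2}\xi_\tau$. Using $|s|\le\rho$, $\nu/\rho\le d^2$ and \eqref{force}, we get
\[
b|\la\xi,\xi_\tau\ra|\le C_0\big(\cD\cM+b^{1/2}\cD\cM+\cF\cM\big).
\]
Hence $\|\xi\|^2\le|\la\xi,\xi_\tau\ra|+\|\xi\|\|\xi-\xi_\tau\|\le C_0b^{-1/2}\cM^2$.

Next let $\xi=\rho^{-1/2}\kappa^2\psi$. Again $\|\xi\|+d\|\nabla\xi\|\le C_0\cM$. Testing the second equation with $\rho^{-3/2}\kappa\xi$ gives
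\[
b\|\xi\|^2\le\|\kappa\theta\|_\rho\|\xi\|+C_0\,d\,\cD(\|\nabla\xi\|+\|\kappa\xi\|)+\cF\|\xi\|\le C_0\cM^2 .
\]
Finally, an integration by parts gives
\[
\|\kappa\nabla\psi\|_\rho^2\le\|\kappa^2\psi\|_\rho\big(\|\Delta\psi\|_\rho+C_0\|\kappa\psi'\|_\rho\big)\le C_0b^{-1/2}\cM^2 .\qedhere
\]
\end{proof}

Define the following functions of a complex variable $s$ with $\re s\ge0$:
\begin{equation}\label{symbols}
\Gamma=\frac1{s+\delta},\qquad r=(\delta\Gamma)^3,\qquad h=\frac\Gamma2\big(1+\delta\Gamma+\delta^2\Gamma^2\big),\qquad
g=\Gamma^{1/2}\exp\Big(\frac{\delta\Gamma}2+\frac{\delta^2\Gamma^2}4\Big).
\end{equation}
With a dot for $d/ds$, they satisfy
\begin{equation}\label{symid}
\dot g=-hg,\qquad 2sh=1-r,\qquad -s(\dot h+h^2)=\tfrac12h+\tfrac12(\dot r+rh).
\end{equation}
Evaluated at $s=\ii(\sigma+ky)$, they obey $|g|\simeq\rho^{-1/2}$, $|h|+\rho|\dot h|\le C_0\rho^{-1}$ and
\begin{equation}\label{small}
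\eta|r|=\nu\kappa^3,\qquad\eta^2|\dot r+rh|\le C_0\nu\kappa^4 .
\end{equation}
Put
\[
X=(\phi,\vartheta)=gW\in H^2_0\times H^1_0,\qquad\zeta=h\phi,\qquad\text{so that}\quad\phi=2s\zeta+r\phi .
\]
For $\tilde X=(\tilde\phi,\tilde\vartheta)\in H^2_0\times H_0^1$ let
\[
Q(\tilde X)=\|\kappa\nabla\tilde\phi\|+\|\kappa^2\tilde\phi\|+\|\kappa\tilde\vartheta\|,\qquad
I(f;\tilde X)=\la F,\bar g\tilde\phi\ra+\la f_2,\bar g\tilde\vartheta\ra .
\]
By the Leibniz rule,
\begin{equation}\label{equiv}
Q(X)\le C_0\cQ,\quad E(X)+\|\kappa\phi\|\le C_0\cL,\quad E_1(X)\le C_0\cM,\quad\cD\le C_0(E_1(X)+\cQ).
\end{equation}

\begin{proposition}\label{prop-MH}
For every $\tilde X\in H^2_0\times H^1_0$,
\begin{multline}\label{MH}
\la s\nabla\phi,\nabla\tilde\phi\ra+\la s\vartheta,\tilde\vartheta\ra+b\eta\big(\la\phi,\tilde\vartheta\ra-\la\vartheta,\tilde\phi\ra\big)-\frac{k^2}2\la\zeta,\tilde\phi\ra\\
+\nu\la\Delta\phi,\Delta\tilde\phi\ra+\mu\la\nabla\vartheta,\nabla\tilde\vartheta\ra=I(f;\tilde X)+{\rm Err},
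\end{multline}
where $|{\rm Err}|\le C_0\nu\big(\cM Q(\tilde X)+\cQ E_1(\tilde X)\big)$. Moreover, there is $b_0({\rm Pr})$ such that for $b\ge b_0$ we have $\cQ\le\cM/2$ and
\begin{equation}\label{coer}
C_0^{-1}\nu\cM^2\le\re I(f;X)+C_0\nu\cF^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\partial_ys=\ii k$, we have
\[
g\psi'=\phi'+\ii kh\phi,\qquad g\psi''=\phi''+2\ii kh\phi'-k^2(\dot h+h^2)\phi .
\]
Together with \eqref{symid} this gives
\[
-gs\Delta\psi=-(s\phi')'+\eta^2s\phi-\frac{k^2}2\zeta+\ii kr\phi'-\frac{k^2}2(\dot r+rh)\phi .
\]
Test \eqref{res} with $\bar g\tilde X$. By \eqref{small}, the last two terms contribute at most $C_0\nu\cQ Q(\tilde X)$. In the viscous term we use
\[
|g\Delta\psi-\Delta\phi|\le C_0(\kappa|\phi'|+\kappa^2|\phi|),\qquad
|\bar g^{-1}\Delta(\bar g\tilde\phi)-\Delta\tilde\phi|\le C_0(\kappa|\tilde\phi'|+\kappa^2|\tilde\phi|),
\]
and in the diffusion term the analogous bounds for $\nabla\theta$. This proves \eqref{MH}.

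Now take $\tilde X=X$ and real parts. The first three terms of \eqref{MH} are imaginary. Also $k^2|\re\la\zeta,\phi\ra|=k^2|\re\la\zeta,r\phi\ra|\le C_0\nu\cQ^2$. Thus
\[
\min(\nu,\mu)E_1(X)^2\le\re I(f;X)+C_0\nu\cM\cQ .
\]
By \eqref{equiv}, $\cM^2\le C_0(E_1(X)^2+\cQ^2+\cF^2)$. Lemma \ref{lem-Q} absorbs the terms containing $\cQ$ when $b$ is large.
\end{proof}

From now on $b\ge b_0$. We also require $b_0\ge|\mu-\nu|/\sqrt{\mu\nu}$, which is a function of ${\rm Pr}$.

\subsection{Damping by the walls}
Let $\cT\psi=\Delta\psi+b^2\kappa^2\psi$ be the regularized Taylor--Goldstein operator, and let $\rho_*=\max_{|y|\le1}\rho$.

\begin{lemma}\label{lem-TG}
For all $\xi\in H^1_0$,
\[
|\la\cT\psi,\rho^{1/2}\xi\ra|\lesssim(1+\rho_*)\nu^{1/2}\cM\,(\|\nabla\xi\|+\|\kappa\xi\|).
\]
\end{lemma}

\begin{proof}
Normalize $\|\nabla\xi\|+\|\kappa\xi\|=1$ and apply Lemma \ref{lem-approx} with $\tau=\nu^{1/2}\le d$. Then
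\[
\nu^{-1/2}\|\xi-\xi_\tau\|+\|\nabla\xi_\tau\|+\|\kappa\xi_\tau\|+\nu^{1/2}\|\nabla^2\xi_\tau\|\lesssim1 .
\]
Since $\|\cT\psi\|_\rho\lesssim\cM$, the contribution of $\xi-\xi_\tau$ is $O(\rho_*\nu^{1/2}\cM)$.

Multiply the first equation of \eqref{res} by $s$, insert the second, and use $-s^2=\rho^2-\delta^2$. This gives
\[
\cT\psi=\frac{\delta^2}{\rho^2}\Delta\psi+\frac{b\eta}{\rho^2}(\mu\Delta\theta+f_2)+\frac s{\rho^2}(F-\nu\Delta^2\psi)\qquad\text{in }H^{-2}.
\]
Pair this with $\rho^{1/2}\xi_\tau\in H^2_0$. The five terms are bounded, in order, by constants times
\[
\delta d\,\cD,\qquad\nu d^{-1}\cD,\qquad\|f\|_\rho,\qquad\|f\|_\rho,\qquad\nu^{1/2}\cD .
\]
As $\delta d=\nu/d\le\nu^{1/2}$, each of them is at most $\nu^{1/2}\cM$.
\end{proof}

\begin{proposition}\label{prop-wall}
{\rm(a)} If $|k|\ge1$, then $\cL\lesssim\nu^{1/4}\cM$.

{\rm(b)} If $|\sigma|\ge4(|k|+b)$, then $|\sigma|E(W)+\nu^{1/2}E_1(W)\lesssim\|f\|$.

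{\rm(c)} If $k=0$, then $\|\psi'\|^2\lesssim(1+\rho)\nu^{1/2}\cM^2$.
\end{proposition}

\begin{proof}
(b) Testing \eqref{res} with $W$ gives
\[
\int s(|\nabla\psi|^2+|\theta|^2)+\nu\|\Delta\psi\|^2+\mu\|\nabla\theta\|^2
=-\ii k\la\psi',\psi\ra+2\ii b\eta\operatorname{Im}\la\theta,\psi\ra+\la F,\psi\ra+\la f_2,\theta\ra .
\]
The first two terms on the right are at most $(\frac12+b)E(W)^2$ in modulus. The imaginary part gives $|\sigma|E(W)\lesssim\|f\|$, and then the real part gives the bound on $E_1(W)$.

(a) In the range of (b) we have $\rho\simeq|\sigma|$, so $\cL\lesssim\|\rho^{-1}f\|_\rho\le d\cF\le\nu^{1/4}\cM$. We may therefore assume $\rho_*\lesssim|k|$. Let $m=\operatorname{sgn}(k)(\sigma+ky)/\rho$, so that $m'=|k|\delta^2\rho^{-3}$. Since $\psi$ and $\psi'$ vanish at both walls,
\[
2\re\la\cT\psi,m\psi'\ra=2|k|b^2\|\kappa\psi\|_\rho^2-|k|\delta^2\int\rho^{-3}\Big(|\psi'|^2+(3b^2\kappa^2-\eta^2)|\psi|^2\Big).
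\]
The last term is $O(|k|d^2\cQ^2)$, because $\delta/\rho=d\kappa$. The function $\xi=\rho^{-1/2}m\psi'$ belongs to $H^1_0$, and $\|\nabla\xi\|+\|\kappa\xi\|\lesssim\cM$. By Lemma \ref{lem-TG} the left side is $O(|k|\nu^{1/2}\cM^2)$. Hence
\[
\|\kappa\psi\|_\rho^2\lesssim\nu^{1/2}\cM^2 .
\]
Next take $\xi=\rho^{-3/2}\psi$, for which $\|\nabla\xi\|+\|\kappa\xi\|\lesssim\cQ/\eta$. Integration by parts and Lemma \ref{lem-TG} give
\[
\|\nabla\psi\|_\rho^2\lesssim\|\kappa\psi\|_\rho^2+|\la\cT\psi,\psi/\rho\ra|\lesssim\nu^{1/2}\cM^2 .
\]
Finally, test the second equation of \eqref{res} with $s\rho^{-3}\theta$:
\[
\|\theta\|_\rho^2-d^2\|\kappa\theta\|^2_\rho\lesssim(\|\kappa\psi\|_\rho+d\cF)\|\theta\|_\rho+d^2\cM^2 .
\]
Since $d^2\le\nu^{1/2}$, this proves (a).

(c) Now $\rho$ and $\kappa$ are constants, and $\re\la\cT\psi,y\psi'+\psi/2\ra=-\|\psi'\|^2$. Apply Lemma \ref{lem-TG} to $\xi=\rho^{-1/2}(y\psi'+\psi/2)$. By Poincar\'e's inequality, $\|\nabla\xi\|+\|\kappa\xi\|\lesssim\cM$.
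\end{proof}

The forcing $\gamma f^W$ contributes to $\cF$ at most
\begin{equation}\label{shift}
C\gamma(\nu^{-1/2}\cL+\delta^{-1}\cQ)\le Cc_1\cM .
\end{equation}

\begin{proposition}\label{prop-spec}
If $1\le|k|\le\eta$ and $c_1$ is small, then \eqref{wave} with $f=\gamma f^W$ generates an exponentially stable analytic semigroup in the norm $E$.
\end{proposition}

\begin{proof}
The generator is a bounded perturbation of a negative self-adjoint operator with compact resolvent. The perturbation depends continuously on $(k,\gamma)$, hence so does the spectral bound. At $k=\gamma=0$ the spectral bound is negative by the energy identity.

First move $k$ to its given value with $\gamma=0$. By \eqref{coer} with $f=0$, no eigenvalue meets the imaginary axis. Then increase $\gamma$ to $c_1\nu^{1/2}$. An eigenfunction with imaginary eigenvalue solves \eqref{res} with $f=\gamma f^W$. By \eqref{force} and Proposition \ref{prop-wall}(a), $|I(f;X)|\lesssim\gamma\cL^2\lesssim c_1\nu\cM^2$. So \eqref{coer} and \eqref{shift} force $\cM=0$.
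\end{proof}

\section{Space-time estimates for the wave system}\label{sec4}

In this section $1\le|k|\le\eta\le\nu^{-1/2}$, and time norms are taken over $(0,\infty)$. Set
\[
\|W\|_{\mathcal X}=\|E(W)\|_{L^\infty}+(\nu^{1/4}+\nu^{1/2}\eta)\|E(W)\|_{L^2}+\nu^{1/2}|k|^{-1/2}\|E_1(W)\|_{L^2}+\nu^{1/2}\|\nabla\theta\|_{L^2L^2}.
\]
Functions are extended by zero to $t<0$, and a hat denotes the unitary Fourier transform in $t$.

Let $\mathcal A$ be the Banach algebra of Laplace transforms $\varphi(s)=\int_0^\infty\e^{-st'}\mathfrak m(dt')$ of finite measures, normed by total variation. For $\varphi\in\mathcal A$ put
\[
\varphi(D)Z(t,y)=\int_0^t\e^{-\ii kyt'}Z(t-t',y)\,\mathfrak m(dt').
\]
This operator is causal, has norm at most $\|\varphi\|_{\mathcal A}$ on every $L^pL^2$, and multiplies $\hat Z$ by $\varphi(\ii(\sigma+ky))$.

\subsection{The problem with zero initial data}

\begin{proposition}\label{prop-st}
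Let $W$ solve \eqref{wave} with $W(0)=0$ and
\[
f=\fI+D\fII+\gamma f^W,\qquad\text{where }\fII_1=0\text{ and }\fII(0)=0.
\]
If $c_1$ is small, then
\[
\|W\|_{\mathcal X}\lesssim\cR:=\nu^{-3/8}\eta^{-1/2}\|\fI\|_{L^2L^2}+\|(\fII,D\fII)\|_{L^1L^2\cap L^2L^2}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop-spec}, $E(W)\in L^\infty$ and $E_1(W)\in L^2$. For almost every $\sigma$, $\hat W(\sigma)$ solves \eqref{res}. In this proof $\cD,\cQ,\cL,\cF,\cM$ denote the $L^2_\sigma$ norms of the quantities of Section \ref{sec3}, and norms of hatted functions are taken in $L^2_{\sigma,y}$. Let
\begin{gather*}
X=(\phi,\vartheta)=g(D)W,\qquad\zeta=h(D)\phi,\qquad\Xi=\vartheta+2b\eta\zeta,\\
\cS=\sup_t\big(E(X)+\eta\|\zeta\|\big),\qquad K=\nu^{1/2}\cM+\cS,\qquad\cJ=\cR^2+\cR K+c_1K^2 .
\end{gather*}
These quantities are finite, since the kernels of $g$ and $h$ decay exponentially. Steps 1--3 prove $K\lesssim\cR$.

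\smallskip
{\bf Step 1. Truncation in time.} For $T\in(0,\infty]$ write $Z_T={\bf 1}_{[0,T]}Z$. Recall that $\kappa=\eta|\Gamma|$. For $t\le T$ we have $\Gamma^j(D)Z_T=\Gamma^j(D)Z$. For $t>T$,
\begin{align*}
\Gamma(D)Z_T(t)&=\e^{-(\delta+\ii ky)(t-T)}\,\Gamma(D)Z(T),\\
\Gamma^2(D)Z_T(t)&=\e^{-(\delta+\ii ky)(t-T)}\big[\Gamma^2(D)Z(T)+(t-T)\Gamma(D)Z(T)\big].
\end{align*}
Moreover $\|\Gamma\|_{\mathcal A}=\delta^{-1}$ and $\eta\delta^{-3/2}=\nu^{-1/2}$. By Lemma \ref{lem-kernel}, $\eta\sup_t\|\Gamma(D)\phi\|\lesssim\cS$. Therefore
\[
\|\kappa\widehat{Z_T}\|\lesssim\|\kappa\hat Z\|+\nu^{-1/2}\|Z\|_{L^\infty L^2}\qquad(Z=\nabla\phi,\ \vartheta,\ \eta\zeta),
\]
\[
\|\kappa\widehat{\phi_T}\|\lesssim\|\kappa\hat\phi\|+\delta^{-1/2}\cS,\qquad
\|\kappa^2\widehat{\phi_T}\|\lesssim\|\kappa^2\hat\phi\|+\nu^{-1/2}\cS .
\]
By \eqref{equiv} and Proposition \ref{prop-wall}(a), it follows that
\begin{equation}\label{trunc}
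\nu^{1/4}\|H\|+\nu^{1/2}\|\kappa H\|\lesssim K\qquad\text{for }H=\widehat{\nabla\phi_T},\ \kappa\widehat{\phi_T},\ \widehat{\vartheta_T},\ \eta\widehat{\zeta_T},\ \widehat{\Xi_T}.
\end{equation}
Since $\rho^{-1}=\kappa/\eta$, the Cauchy--Schwarz inequality gives, for the same $H$,
\begin{equation}\label{trunc2}
\|\rho^{-1/2}H\|\le\|H\|^{1/2}\big(\eta^{-1}\|\kappa H\|\big)^{1/2}\lesssim\nu^{-3/8}\eta^{-1/2}K .
\end{equation}

\smallskip
{\bf Step 2. The forcing.} We have $\nu^{1/2}/d=\delta^{1/2}$ and $\delta^{-1}\le\nu^{-3/8}\eta^{-1/2}$. So $\fI$ contributes at most $C\delta^{-1}\|\fI\|_{L^2L^2}\lesssim\cR$ to $\nu^{1/2}\cF$. The term $D\fII$ contributes at most $C(1+\|\rho^{-1}\delta^{1/2}\cdot\rho^{1/2}\|_{L^\infty})\|(1+|s|)\widehat{\fII}\|\lesssim\cR$. With \eqref{shift},
\begin{equation}\label{Fbound}
\nu^{1/2}\cF\lesssim\cR+c_1K .
\end{equation}
Let $\tilde X$ be either $X_T$ or $(0,\Xi_T)$. We claim that
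\begin{equation}\label{Ibound}
\Big|\int I(\hat f;\hat{\tilde X})\,d\sigma\Big|\lesssim\cJ .
\end{equation}
For $\fI$, apply \eqref{hardy} to $\bar g\hat{\tilde\phi}$ and use \eqref{trunc2}. This gives $C\cR K$. For $\gamma f^W$, \eqref{force} and \eqref{trunc} give $C\gamma\cL\,\nu^{-1/4}K\lesssim c_1K^2$. For $D\fII$, the integral equals
\[
\int\Big(\la g(D)D\fII_0,\varpi\tilde\phi\ra+\la g(D)D\fII_2,\tilde\vartheta\ra\Big)dt .
\]
Here $g(D)D\fII=\frac{sg}{s+2}(D)\,(D\fII+2\fII)$ is $O(\cR)$ in $L^1L^2$ by Lemma \ref{lem-kernel}. So the integral is $O(\cR\cS)$, and \eqref{Ibound} follows.

\smallskip
{\bf Step 3. The energy estimates.} Integrate \eqref{coer} in $\sigma$. By \eqref{Fbound}, and \eqref{Ibound} with $T=\infty$,
\begin{equation}\label{M}
\nu\cM^2\lesssim\cJ .
\end{equation}
Next let $T<\infty$. Use \eqref{MH} with $\tilde X=\widehat{X_T}(\sigma)$, integrate in $\sigma$ and take real parts. By Plancherel's theorem, the first two terms give $\frac12E(X(T))^2$, the buoyancy terms cancel, and the dissipative terms are nonnegative. (The time derivative is paired in the duality of $L^2(H^{-2}\times H^{-1})$ with $L^2(H^2_0\times H^1_0)$.) Since $\phi=2D\zeta+r(D)\phi$,
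\[
k^2\re\int_0^T\la\zeta,\phi\ra\,dt=k^2\|\zeta(T)\|^2+O\big(\nu\|\kappa^2\hat\phi\|\,\|\kappa\eta\widehat{\zeta_T}\|\big).
\]
Also $\|E_1(X_T)\|_{L^2}\lesssim\cM$. So \eqref{trunc} and \eqref{Ibound} yield
\begin{equation}\label{ET}
E(X(T))^2\le k^2\|\zeta(T)\|^2+C\nu^{1/2}\cM K+C\cJ .
\end{equation}
To control $\zeta$, note that the second equation of \eqref{wave} gives
\[
D\Xi=-b\eta\,r(D)\phi+g(D)(\mu\Delta\theta+f_2).
\]
Pair this with $\Xi_T$. We have $\|\nabla\Xi\|_{L^2L^2}\lesssim\cM$, so by \eqref{small}, \eqref{trunc} and \eqref{Ibound},
\[
\|\Xi(T)\|^2\lesssim\nu\cM\big(\cM+\|\kappa\widehat{\Xi_T}\|\big)+\cJ\lesssim\nu^{1/2}\cM K+\cJ .
\]
Now $\eta^2\|\zeta\|^2\le(2b^2)^{-1}(\|\Xi\|^2+\|\vartheta\|^2)$, so the $\zeta$ term in \eqref{ET} can be absorbed. We obtain $\cS^2\lesssim\nu^{1/2}\cM K+\cJ$. With \eqref{M} this gives $K^2\lesssim\cJ$. For small $c_1$ we conclude that
\begin{equation}\label{K}
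K\lesssim\cR,\qquad(\nu^{1/4}+\nu^{1/2}\eta)\cL\lesssim\cR .
\end{equation}

\smallskip
{\bf Step 4. Return to $W$.} Let
\[
W^\flat=2(D+2)^{-1}W=g_\flat(D)X,\qquad g_\flat=\frac2{(s+2)g},\qquad W^\sharp=W-W^\flat .
\]
Then $\partial_y\psi^\flat=g_\flat(D)\big(\phi'+\ii k\zeta-\ii k(D+2)^{-1}\phi\big)$, and $|\partial_y^jg_\flat|\lesssim\kappa^j$ for $j\le2$. By Lemma \ref{lem-kernel} and \eqref{equiv},
\begin{equation}\label{flat}
\|E(W^\flat)\|_{L^\infty}\lesssim\cS,\qquad\|E(W^\flat)\|_{L^2}\lesssim\cL,\qquad\|E_1(W^\flat)\|_{L^2}\lesssim\cM .
\end{equation}
From $DW^\flat=2W^\sharp$ and $\Delta D=D\Delta+2\ii k\partial_y$ we find
\begin{align}
-(D+2-\nu\Delta)\Delta\psi^\sharp&=b\eta(\theta^\sharp+\theta^\flat)-\nu\Delta^2\psi^\flat-2\ii k\partial_y\psi^\flat+F,\notag\\
(D+2-\mu\Delta)\theta^\sharp&=-b\eta(\psi^\sharp+\psi^\flat)+\mu\Delta\theta^\flat+f_2 .\label{sharp}
\end{align}
In the energy identity for $W^\sharp$, the shear term is at most $\frac12E(W^\sharp)^2$ and is dominated by the new damping. Hence
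\[
\frac d{dt}E(W^\sharp)^2+E(W^\sharp)^2\lesssim E(W^\flat)^2+\nu E_1(W^\flat)^2+\|\fI+D\fII\|^2 .
\]
Since $\nu^{-3/8}\eta^{-1/2}\ge1$, the last term has integral $O(\cR^2)$. Thus \eqref{K} and \eqref{flat} give
\[
\|E(W)\|_{L^\infty}+(\nu^{1/4}+\nu^{1/2}\eta)\|E(W)\|_{L^2}\lesssim\cR .
\]
In particular $\|f\|_{L^2L^2}\lesssim\cR$.

For $|\sigma|\le4(|k|+b)$ we have $\rho\lesssim|k|$, and for the remaining $\sigma$ Proposition \ref{prop-wall}(b) applies. Hence
\[
\nu^{1/2}\|E_1(W)\|_{L^2}\lesssim\nu^{1/2}|k|^{1/2}\cD+\|f\|_{L^2L^2}\lesssim|k|^{1/2}\cR .
\]

Finally, split $\theta^\sharp=\theta_1+\theta_2$, with zero initial and boundary values, according to the sources $-b\eta\psi$ and $\mu\Delta\theta^\flat+f_2$ in \eqref{sharp}. Testing the equation of $\theta_1$ with $-\Delta\theta_1$ gives $\|\nabla\theta_1\|_{L^2L^2}\lesssim\eta\|\nabla\psi\|_{L^2L^2}\lesssim\nu^{-1/2}\cR$. Testing the equation of $\theta_2$ with $\theta_2$ gives the same bound for $\nabla\theta_2$. With \eqref{flat}, the proof is complete.
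\end{proof}

\subsection{The problem with initial data}
Write $\|\chi\|_{(j)}=\sum_{i\le j}\eta^{j-i}\|\partial_y^i\chi\|$ and $\varepsilon_n=\eta^{-1}\|U_n(0)\|_{(3)}$.

\begin{proposition}\label{prop-data}
Let $W$ solve \eqref{wave} with a forcing $f\in L^2L^2$ and with the initial value $(\psi_0,\theta_0)$ determined by $U_n(0)$. Then
\[
\|\e^{\gamma t}W\|_{\mathcal X}\lesssim\varepsilon_n+\nu^{-3/8}\eta^{-1/2}\|\e^{\gamma t}f\|_{L^2L^2}.
\]
\end{proposition}

\begin{proof}
We have $\|\psi_0\|_{(4)}+\|\theta_0\|_{(3)}\lesssim\eta\varepsilon_n$ and $\|\psi_0\|_{(3)}+\|\theta_0\|_{(2)}\lesssim\varepsilon_n$. Choose a smooth $a(t)$ with $a=1$ near $0$, $a=0$ for $t\ge1$, and $\int_0^1a=0$. Put
\[
(\chi_{-1},\chi_0,\chi_1)=\e^{-\ii kyt}\Big(\int_0^ta,\ a,\ a'\Big),\qquad\text{so that}\quad D\chi_{-1}=\chi_0,\quad D\chi_0=\chi_1 .
\]
Let $\tau=\nu^{1/4}$. Let $\varsigma(y)$ be a cutoff equal to $0$ within distance $\tau$ of the walls and to $1$ beyond distance $2\tau$, with $|\varsigma^{(j)}|\lesssim\tau^{-j}$. Define
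\[
\psi^*=-\frac{\varsigma\theta_0}{b\eta},\qquad\theta^*=-\frac{\varsigma\Delta\psi_0}{b\eta},\qquad
W^{a}=\chi_0(\psi_0,\theta_0)+\chi_1(\psi^*,\theta^*).
\]
Then $W^a$ has the required initial and boundary values, and it vanishes for $t\ge1$. Inserting it in the left sides of \eqref{wave} gives
\begin{gather*}
-D\big[\Delta(\chi_0\psi_0)-\chi_0\Delta\psi_0+\Delta(\chi_1\psi^*)+b\eta\chi_{-1}\theta_0\big]-\chi_1(1-\varsigma)\Delta\psi_0+\nu\Delta^2\psi^a,\\
D\big[\chi_1\theta^*+b\eta\chi_{-1}\psi_0\big]+\chi_1(1-\varsigma)\theta_0-\mu\Delta\theta^a .
\end{gather*}

The two brackets vanish at $t=0$ and for $t\ge1$. The first divided by $\varpi$, and the second, are $O(\varepsilon_n)$ in $L^\infty L^2$, and so are their $D$-derivatives. For the terms where derivatives fall on $\varsigma$, use $|\varsigma'|\lesssim\varpi$, $|\varsigma''|\lesssim\varpi^2$, and \eqref{hardy} for $\theta_0$. So the brackets give a forcing of type $D\fII$ which contributes $O(\varepsilon_n)$ to $\cR$.

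All other terms, together with $\gamma f^{W^a}$, are of type $\fI$. Since $\theta_0$ vanishes at the walls,
\[
\|\varpi^{-1}(1-\varsigma)\Delta\psi_0\|+\|(1-\varsigma)\theta_0\|\lesssim\tau^{3/2}\big(\|\Delta\psi_0\|_{L^\infty}+\|\theta_0'\|_{L^\infty}\big)\lesssim\nu^{3/8}\varepsilon_n,
\]
\[
\nu\big(\|\psi^a\|_{(3)}+\|\theta^a\|_{(2)}\big)+\gamma E(W^a)\lesssim(\nu\tau^{-2}+\gamma)\varepsilon_n\lesssim\nu^{1/2}\varepsilon_n .
\]
These terms also contribute $O(\varepsilon_n)$ to $\cR$. Finally $E(W^a)+\tau E_1(W^a)\lesssim\varepsilon_n$, so $\|W^a\|_{\mathcal X}\lesssim\varepsilon_n$. Apply Proposition \ref{prop-st} to $\e^{\gamma t}W-W^a$.
\end{proof}

\section{Nonlinear interactions}

From here on, $U$ is a strong solution on $[0,T]$ with $\cE=\cE(T)<\infty$. We use $\|\chi\|_{L^\infty}^2\le2\|\chi\|\|\chi'\|$ for $\chi\in H^1_0$, Poincar\'e's inequality, and $|\partial_yu_n^2|\le\eta|u_n|$. They give
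\begin{equation}\label{interp}
\begin{gathered}
\|(u^2)^\gamma_n\|_{L^\infty L^\infty}+\nu^{1/2}\|\partial_yU_n^\gamma\|_{L^2L^2}\lesssim\la n\ra^{1/2}A_n,\qquad
\|U_n^\gamma\|_{L^4L^\infty}\lesssim\nu^{-1/4}\la n\ra^{1/4}A_n,\\
\|U_n^\gamma\|_{L^4L^2}\lesssim\nu^{-1/4}\la n\ra^{-1/2}A_n,\qquad
\|U_n^\gamma\|_{L^4L^2}\lesssim\nu^{-1/8}A_n\quad\text{if }k\ne0 .
\end{gathered}
\end{equation}
Note also that $\sum_n\la n\ra^{1/2}A_n\lesssim\cE$.

\begin{lemma}\label{lem-N}
It holds that $\sum_n\la n\ra^3\|N_n^\gamma\|^2_{L^2L^2}\lesssim\nu^{-1}\cE^4$.
\end{lemma}

\begin{proof}
We have
\[
N_n=-\sum_{n_1+n_2=n}\Big(u^2_{n_1}\partial_yU_{n_2}+(\ii k_2u^1_{n_1}+\ii l_2u_{n_1}^3)U_{n_2}\Big).
\]
If $k\neq0$, then $k_1\ne0$ or $k_2\ne0$, so one of the factors carries the exponential weight. Estimate the first product in $L^\infty L^\infty\times L^2L^2$. In the second, put the factor of lower frequency in $L^4L^\infty$ and the other in $L^4L^2$. By \eqref{interp},
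\[
\|N_n^\gamma\|_{L^2L^2}\lesssim\nu^{-1/2}\sum_{n_1+n_2=n}\la n_1\ra^{1/2}A_{n_1}\la n_2\ra^{1/2}A_{n_2}.
\]
The claim follows because $H^{3/2}(\T^2)$ is an algebra.
\end{proof}

Let $V=(u^1-\theta/b,\,u^2,u^3,\theta)$ and $G=\overline{u_{\neq}\otimes V_{\neq}}$.

\begin{lemma}\label{lem-G}
It holds that $\|\e^{\gamma t}\Lambda G\|_{L^2L^2}\lesssim\nu^{-3/8}\cE^2$.
\end{lemma}

\begin{proof}
Both factors have non-zero $k$. Put the one of lower frequency in $L^4L^\infty$ and the other in $L^4L^2$, using the last bound of \eqref{interp}. The weight $\la n\ra^2$ is carried by the higher frequency. Young's inequality $\ell^1*\ell^2\subset\ell^2$ concludes the proof.
\end{proof}

\section{Estimate of zero modes}

\subsection{The energy estimate}

\begin{proposition}\label{prop-zero}
It holds that $\sum_{k=0}\la n\ra^4A_n^2\lesssim\varepsilon^2+\nu^{-7/8}\cE^3$.
\end{proposition}

\begin{proof}
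Averaging \eqref{pert} in $x$ gives
\begin{multline*}
\partial_t\bar V-\big(\nu\Delta\bar V^1-\tfrac{\mu-\nu}b\Delta\bar\theta,\ \nu\Delta\bar u^2,\ \nu\Delta\bar u^3,\ \mu\Delta\bar\theta\big)\\
+(0,\ \partial_y\bar P-b\bar\theta,\ \partial_z\bar P,\ b\bar u^2)=-\bar u\cdot\nabla\bar V-\nabla\cdot G .
\end{multline*}
The pressure and buoyancy terms drop out of the energy identity. The diffusion is coercive because $b\ge|\mu-\nu|/\sqrt{\mu\nu}$. So for $j=0,1,2$,
\begin{equation}\label{zeroen}
\frac12\frac d{dt}\|\partial_z^j\bar V\|_{L^2}^2+c\nu\|\nabla\partial_z^j\bar V\|^2_{L^2}
\le\|\partial_z^jG\|_{L^2}\|\nabla\partial_z^j\bar V\|_{L^2}+C\sum_{i=1}^j\Big|\int\big(\partial_z^i\bar u\cdot\nabla\partial_z^{j-i}\bar V\big)\cdot\partial_z^j\bar V\Big| .
\end{equation}
By Lemma \ref{lem-G}, the first term on the right has time integral $O(\nu^{-3/8}\nu^{-1/2}\cE^3)$.

In the sum we have $i\ge1$, so only modes of $\bar u$ with $l\neq0$ occur. These are controlled by $B_n$. For a norm $Y$ in $(t,y)$ write $[\chi]_Y^2=\sum_l\la l\ra^4\|\chi_{(0,l)}\|_Y^2$. Let $\tilde u^3$ be $\bar u^3$ minus its mean in $z$. Each of the first two factors carries at most two $z$-derivatives, and one of them carries at most one. By Young's inequality in $l$, the time integral of the sum is bounded by a constant times
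\[
[\bar u^2]_{L^2L^\infty}[\partial_y\bar V]_{L^2L^2}[\bar V]_{L^\infty L^2}+[\tilde u^3]_{L^2L^2}[\bar V]_{L^\infty L^2}[\bar V]_{L^2L^\infty}.
\]
Since $[\bar V]_{L^2L^\infty}\lesssim[\partial_y\bar V]_{L^2L^2}\lesssim\nu^{-1/2}\cE$, this is $O(\nu^{-3/8}\nu^{-1/2}\cE^3)$.

Finally, integrating \eqref{zeroen} from $0$ to $t$ bounds the norm with the supremum in time outside the sum over $l$. To obtain the stated bound, perform the same computation for each $l$ separately, as follows. Multiply the equation of the mode $(0,l)$ by $\la l\ra^4\overline{V_{(0,l)}}$ and integrate up to a time $t_l\le T$ depending on $l$. The contribution of $G$ and of $\bar u^2\partial_y\bar V$ is estimated as above, since no cancellation was needed for these terms. So is the contribution of $\tilde u^3\partial_z\bar V$ when $\tilde u^3$ has the higher frequency. The $z$-mean of $\bar u^3$ acts skew-symmetrically on each mode and contributes nothing. There remains $\tilde u^3\partial_z\bar V$ with $\tilde u^3$ at the lower frequency, which is treated in Lemma \ref{lem-sup} below.
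\end{proof}

The last term would lose a derivative if the supremum in time were taken mode by mode. We avoid this by the following observation, which also fixes the form of $\cE$ used from now on.

\begin{lemma}\label{lem-sup}
In the definition of $\cE^2$, replace the zero-mode contribution $\sum_{k=0}\la n\ra^4\|U_n\|^2_{L^\infty L^2}$ by $\|\Lambda\bar U\|^2_{L^\infty L^2}$, and understand the left side of Proposition \ref{prop-zero} in the same way. Then Lemmas \ref{lem-N} and \ref{lem-G}, Proposition \ref{prop-zero}, and the bounds
\begin{equation}\label{sums}
\|u^2\|_{L^\infty L^\infty}\lesssim\cE,\qquad\|u\|_{L^4L^\infty}\lesssim\nu^{-1/4}\cE
\end{equation}
hold for this functional.
\end{lemma}

\begin{proof}
Let $\alpha_n(t)=\|U_n^\gamma(t)\|$ and $\alpha_n'(t)=\la n\ra^{-1/2}\|\partial_yU^\gamma_n(t)\|$, and write $|\alpha|_m^2=\sum_n\la n\ra^{2m}\alpha_n^2$. The modified functional satisfies
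\[
\big\||\alpha|_2\big\|_{L^\infty}+\nu^{1/2}\big\||\alpha|_3\big\|_{L^2}+\nu^{1/2}\big\||\alpha'|_2\big\|_{L^2}\lesssim\cE .
\]
Carry out the frequency sums at fixed time, before using H\"older's inequality in $t$. The two products in the proof of Lemma \ref{lem-N} give
\[
\Big(\sum_n\la n\ra^3\|N^\gamma_n(t)\|^2\Big)^{1/2}\lesssim|\alpha|_2|\alpha'|_2+\big(|\alpha|_2|\alpha'|_2\big)^{1/2}\big(|\alpha|_2|\alpha|_3\big)^{1/2},
\]
whose $L^2_t$ norm is $O(\nu^{-1/2}\cE^2)$. Likewise $\|u^2(t)\|_{L^\infty}\lesssim|\alpha|_2$ and $\|u(t)\|_{L^\infty}^2\lesssim|\alpha|_2|\alpha'|_2$, which gives \eqref{sums}. Lemma \ref{lem-G} involves only non-zero modes and is unchanged.

For Proposition \ref{prop-zero}, the modified left side is exactly what \eqref{zeroen} controls, so no mode-by-mode argument is needed. Apply Young's inequality in $l$ at fixed time. This replaces $[\bar V]_{L^\infty L^2}$ by $\|\Lambda\bar V\|_{L^\infty L^2}$, and the bound $O(\nu^{-7/8}\cE^3)$ follows as before.
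\end{proof}

Proposition \ref{prop-zero} is used only in this sense. Explicitly, from now on
\begin{equation}\label{Edef}
\cE^2=\sum_{k\ne0}\la n\ra^4A_n^2+\|\Lambda\bar U\|^2_{L^\infty L^2}+\nu\|\nabla\Lambda\bar U\|^2_{L^2L^2}+\sum_n\la n\ra^4B_n^2,
\end{equation}
and \eqref{zeroen} gives
\begin{equation}\label{zerofinal}
\|\Lambda\bar U\|^2_{L^\infty L^2}+\nu\|\nabla\Lambda\bar U\|^2_{L^2L^2}\lesssim\varepsilon^2+\nu^{-7/8}\cE^3 .
\end{equation}

\subsection{Damping of the rolls}

\begin{proposition}\label{prop-roll}
For $n=(0,l)$ with $l\ne0$,
\[
B_n\lesssim R_n:=\nu^{1/2}\|\nabla U_n\|_{L^2L^2}+\|U_n\|_{L^2(0,\min(1,T);L^2)}+\|U_n(T)\|+\nu^{-1/4}\eta^{-1/2}\|N_n\|_{L^2L^2}.
\]
Consequently,
\begin{equation}\label{Bfinal}
\sum_n\la n\ra^4B_n^2\lesssim\varepsilon^2+\nu^{-7/8}\cE^3+\nu^{-3/2}\cE^4 .
\end{equation}
\end{proposition}

\begin{proof}
Recall that $\|u_n^2\|_{L^\infty}\lesssim\eta^{1/2}\|u_n\|$. If $\eta\ge\nu^{-1/2}$, then $\|u_n\|_{L^2L^2}\le\nu^{-1/2}\eta^{-1}R_n$, and the claim follows.

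Let $\eta\le\nu^{-1/2}$. Continue $W$ to $t>T$ by solving \eqref{wave} with $f=0$. Since $k=0$, the energy identity gives
\[
\|E(W)\|_{L^2(0,1)}+\nu^{1/2}\|E_1(W)\|_{L^2(0,\infty)}\lesssim R_n .
\]
Let $\chi(t)$ be a cutoff equal to $1$ near $0$ and to $0$ for $t\ge1$. The part $\chi W$ contributes at most $C\nu^{3/8}\eta^{1/2}R_n\lesssim R_n$ to $B_n$. The part $(1-\chi)W$ solves \eqref{wave} with zero data and forcing $(1-\chi)f-\chi'f^W$. We apply Section \ref{sec3} to its Fourier transform, which we again call $(\psi,\theta)$.

Now $\rho=(\sigma^2+\delta^2)^{1/2}$ does not depend on $y$. Put $\cM_0=\rho^{1/2}\cM$. Since $\cQ\le\cM/2$,
\[
\cM_0\lesssim E_1(\psi,\theta)+\nu^{-1/2}(1+\delta^{1/2}\rho^{-1})\big\|\big((1-\chi)f-\chi'f^W\big)^{\wedge}(\sigma)\big\| .
\]
The transform of $\chi'f^W$ is $O(R_n)$ in $L^2_\sigma\cap L^\infty_\sigma$. Also $\int\delta\rho^{-2}d\sigma=\pi$ and $\delta^{-1/2}\le\nu^{-1/4}\eta^{-1/2}$. Therefore $\|\cM_0\|_{L^2_\sigma}\lesssim\nu^{-1/2}R_n$.

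Proposition \ref{prop-wall}(c) and the definitions of $\cD$ and $\cQ$ give
\[
\|\psi'\|\lesssim\min\big\{\nu^{1/4}(1+\rho^{-1/2}),\ \rho\big\}\cM_0\lesssim\nu^{1/6}\cM_0,\qquad\eta^2\|\psi\|\lesssim\min(1,\rho^2)\cM_0 .
\]
Since $|u^3_n|=|\psi'|$, we get $\|u^3_n\|_{L^2L^2}\lesssim\nu^{-1/3}R_n$.

For $u^2_n=\eta\psi$, split $\psi=\sum_{j\ge0}\psi_j$ in the time frequency. Here $\psi_0$ lives on $\{\rho>1\}$, and $\psi_j$ lives on $\{2^{-j}<\rho\le2^{1-j}\}$ for $j\ge1$. Then
\[
\|\eta\psi_j\|^2_{L^2L^\infty}\le2\eta^2\|\psi_j\|_{L^2L^2}\|\psi_j'\|_{L^2L^2}\lesssim\nu^{1/4}2^{-3j/2}\|\cM_0\|_{L^2_\sigma}^2 .
\]
Summing the square roots gives $\|u^2_n\|_{L^2L^\infty}\lesssim\nu^{-3/8}R_n$.

The bound \eqref{Bfinal} follows from \eqref{zerofinal} and Lemma \ref{lem-N}.
\end{proof}

\section{Estimate of non-zero modes}

We use the known enhanced dissipation estimate for a passive scalar with Dirichlet condition (\cite{CLWZ}; see also the proof of Lemma 4.1 in \cite{LLW}). For $|k|\ge1$ and small $\nu$,
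\begin{equation}\label{ED}
\|\e^{-t(\ii ky-\nu\partial_y^2)}\|_{L^2(-1,1)\to L^2(-1,1)}\le C\e^{-c\nu^{1/3}t},
\end{equation}
with absolute constants $C,c>0$.

\begin{proposition}\label{prop-nonzero}
For $k\ne0$,
\[
A_n\lesssim\varepsilon_n+\nu^{-3/8}\eta^{-1/2}\|N_n^\gamma\|_{L^2L^2}.
\]
Consequently, $\sum_{k\ne0}\la n\ra^4A_n^2\lesssim\varepsilon^2+\nu^{-7/4}\cE^4$.
\end{proposition}

\begin{proof}
If $\eta\ge\nu^{-1/2}$, the lift-up term satisfies $|\la u_n^2,u^1_n\ra|\le\frac12\|u_n\|^2\le\frac\nu2\|\nabla u_n\|^2$. The plain energy estimate then gives
\[
A_n\lesssim\|U_n(0)\|+\nu^{-1/2}\eta^{-1}\|N^\gamma_n\|_{L^2L^2},
\]
which suffices.

Let $\eta\le\nu^{-1/2}$, and extend $N_n$ by zero for $t>T$. Proposition \ref{prop-data} gives the required bound for $\|\e^{\gamma t}W\|_{\mathcal X}$. Write $\e^{\gamma t}q=q_1+q_2$, with Dirichlet conditions, where
\[
(D-\gamma+\nu^{1/3}-\nu\Delta)q_1=\e^{\gamma t}\times\text{(right side of \eqref{pv})},\qquad q_1(0)=q(0),
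\]
\[
(D-\gamma-\nu\Delta)q_2=\nu^{1/3}q_1,\qquad q_2(0)=0 .
\]
With $\lambda=\nu^{1/3}+\nu\eta^2$, the energy estimate gives
\[
\|q_1\|_{L^\infty L^2}+\nu^{1/2}\|\nabla q_1\|_{L^2L^2}+\lambda^{1/2}\|q_1\|_{L^2L^2}
\lesssim\|q(0)\|+\lambda^{-1/2}\|N^\gamma_n\|_{L^2L^2}+\nu^{1/2}\|\e^{\gamma t}\nabla\theta\|_{L^2L^2}.
\]
The last term is part of $\|\e^{\gamma t}W\|_{\mathcal X}$, and $\lambda^{-1/2}\le\nu^{-1/3}\eta^{-1/2}$. By \eqref{ED} and $\gamma\ll\nu^{1/3}$, we have $\|q_2\|_{L^2L^2}\lesssim\|q_1\|_{L^2L^2}$. The energy identity for $q_2$ then gives it the same bounds as $q_1$. This proves the first claim.

The second follows from Lemma \ref{lem-N} and $\sum_{n\neq0}\la n\ra^4\varepsilon_n^2\lesssim\|U_{in}\|_{H^4}^2$.
\end{proof}

\section{Proof of the main result}

\subsection{Global well-posedness}
The classical local theory gives a unique strong solution on a maximal interval $[0,T_*)$. The solution and its $(x,z)$-derivatives of order at most three belong to $C([0,T_*);H^1_0)\cap L^2_{loc}H^2$. If $T_*<\infty$, then $\|u\|_{L^2(0,T_*;L^\infty)}=\infty$. In particular the functional $\cE(T)$ of \eqref{Edef} is finite and continuous on $[0,T_*)$, and $\cE(0)\lesssim\varepsilon$.

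By \eqref{zerofinal}, \eqref{Bfinal} and Proposition \ref{prop-nonzero},
\[
\cE^2\le C\big(\varepsilon^2+\nu^{-7/8}\cE^3+\nu^{-7/4}\cE^4\big).
\]
If $\varepsilon\le c_0\nu^{7/8}$ with $c_0$ small, a continuity argument gives $\cE(T)\le C\varepsilon$ for all $T<T_*$. By \eqref{sums}, $u\in L^4(0,T_*;L^\infty)$. Hence $T_*=\infty$.

\subsection{Large-time dynamics}
The bound $\cE\lesssim\varepsilon$, together with \eqref{interp} and \eqref{sums}, gives \eqref{m3} and the first two terms of \eqref{m1}.

For $j=0$ the sum in \eqref{zeroen} is empty. Poincar\'e's inequality and Lemma \ref{lem-G} then give, for a small $c>0$,
\[
\e^{c\nu t}\|\bar V(t)\|_{L^2}\lesssim\varepsilon+\nu^{-1/2}\|\e^{\gamma t}G\|_{L^2L^2}\lesssim\varepsilon+\nu^{-7/8}\varepsilon^2\lesssim\varepsilon .
\]
This is \eqref{m2}.

It remains to bound $\|U(t)\|_{L^\infty}$. Regard \eqref{pert} as a Stokes system and a heat equation, with a source whose $n$-th mode is $O(\la n\ra|U_n|+|N_n|)$. Let $t_0=\max(t-1,0)$. The standard $H^1$ estimate on $[t_0,t]$ gives
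\[
\nu\|\nabla U_n(t)\|^2\lesssim\nu\|\nabla U_n(0)\|^2+\|U_n(t_0)\|^2+\int_{t_0}^t\big(\la n\ra^2\|U_n\|^2+\|N_n\|^2\big)dt' .
\]
By Lemma \ref{lem-N}, $\sum_n\la n\ra^2\|\partial_yU_n(t)\|^2\lesssim\nu^{-1}\varepsilon^2$. Therefore
\[
\|U(t)\|_{L^\infty}\lesssim\sum_n\|U_n\|^{1/2}\|\partial_yU_n\|^{1/2}
\lesssim\Big(\sum_n\la n\ra^4\|U_n\|^2\Big)^{1/4}\Big(\sum_n\la n\ra^2\|\partial_yU_n\|^2\Big)^{1/4}\lesssim\nu^{-1/4}\varepsilon .
\]
This completes the proof of Theorem \ref{main}.\qed

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{lem-approx}
Let $\eta\ge1$, $0<\tau\le1/\eta$ and $\xi\in H^1_0(-1,1)$. There is $\xi_\tau\in H^2_0(-1,1)$ with
\[
\tau^{-1}\|\xi-\xi_\tau\|+\|\nabla\xi_\tau\|+\tau\|\nabla^2\xi_\tau\|\le C_0\|\nabla\xi\| .
\]
\end{lemma}

\begin{proof}
Extend $\xi$ by zero. The function $\xi((1+\tau)y)$ is supported in $|y|\le1-\tau/2$ and differs from $\xi$ by $O(\tau\|\xi'\|)$ in $L^2$. Convolve it with a mollifier supported in $(-\tau/2,\tau/2)$.
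\end{proof}

\begin{lemma}\label{lem-kernel}
The functions $g$ and $h$ in \eqref{symbols} belong to $\mathcal A$ and have exponentially decaying kernels. The functions
\[
\frac\Gamma h,\qquad\frac2{(s+2)g},\qquad\frac{sg}{s+2}
\]
are bounded in $\mathcal A$, uniformly in $\delta\in(0,1]$.
\end{lemma}

\begin{proof}
The kernel of $\Gamma^a$, $a>0$, is a multiple of $t^{a-1}\e^{-\delta t}$, and $\|\delta\Gamma\|_{\mathcal A}=1$. Hence $\exp(\pm(\delta\Gamma/2+\delta^2\Gamma^2/4))$ and $s\Gamma=1-\delta\Gamma$ are uniformly bounded in $\mathcal A$. The same argument with the weight $\e^{\delta t/2}$ gives the first assertion.

The function $\Gamma/h=2(s+\delta)^2/(s^2+3\delta s+3\delta^2)$ is a fixed rational function of $s/\delta$ with poles in the open left half-plane. So its norm is finite and independent of $\delta$.

For the other two functions it suffices to bound
\[
\frac{(s+\delta)^{1/2}}{s+2}=(s+2)^{-1/2}\Big(1-\frac{2-\delta}{s+2}\Big)^{1/2}.
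\]
Here $\|(2-\delta)/(s+2)\|_{\mathcal A}\le1$, and the Taylor coefficients of $(1-x)^{1/2}$ are absolutely summable.
\end{proof}

\end{document}
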